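\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\EE}{\mathbb E}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\wh}{\widehat}
\allowdisplaybreaks

\begin{document}

\title{Rough Multilinear Singular Integrals with Variable Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $m$-linear operator
$$
T_\Om(\vec f\,)(x)=\textup{p.v.}\int_{\R^{mn}}\frac{\Om(x,y/|y|)}{|y|^{mn}}\prod_{i=1}^m f_i(x-y_i)\,dy
$$
when $\Om(x,\cdot)$ has vanishing integral, lies in the unit ball of $L^q(\Sp^{mn-1})$, and is only measurable in $x$. We find the exact set of Lebesgue exponents for which all these operators and their maximal truncations are bounded, for every $q>1$ if $n\le 2$ and for $q\ge 1+1/n$ if $n\ge3$. This gives sharp mixed norm estimates for the multilinear Hilbert transforms of every order. For $m=2$ and $n=1$ the kernel may be a variable measure of any positive dimension, while the bilinear Hilbert transform with a variable direction is unbounded. It follows that at almost every point the bilinear Hilbert transform exists in all directions outside a set of Hausdorff dimension zero.
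\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Calder\'on and Zygmund studied rough singular integrals of two kinds: convolution operators \cite{CZ56}, and operators
$$
\textup{p.v.}\int_{\R^d}\frac{\Om(x,y/|y|)}{|y|^d}f(x-y)\,dy
$$
whose kernel changes measurably from point to point \cite{CZ55}, \cite{CZ78}. For the second kind, a uniform $L^q$ bound on $\Om(x,\cdot)$ implies boundedness on $L^2(\R^d)$ exactly when $q>2(d-1)/d$. The $L^p$ theory was continued by Cowling and Mauceri \cite{CoMa} and by Christ, Duoandikoetxea, and Rubio de Francia \cite{CDR}. What remains of it is a problem of Kakeya type.

In the multilinear setting, which goes back to Coifman and Meyer \cite{CM}, the first kind is now well understood. Grafakos, He, and Honz\'\i k \cite{GHH} proved that the bilinear operator maps $L^2\times L^2$ to $L^1$ for $\Om\in L^2(\Sp^{2n-1})$ and is bounded for all $1<p_1,p_2<\infty$ when $\Om$ is bounded. They asked for the full range of exponents when $\Om\in L^q$. After the work in \cite{GHS}, \cite{HP}, \cite{GHHP}, Dosidis and Slav\'\i kov\'a \cite{DS} found the optimal open range for every $q>1$; see also \cite{BS}. Maximal truncations were treated by Park \cite{Park}, and kernels close to $L^1$ by Cen \cite{Cen} and by Dan, Qin, and Xue \cite{DQX}. Honz\'\i k \cite{Ho} showed that the endpoint weak type estimate can fail.

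In this paper we treat the second kind. Let $m\ge2$, $n\ge1$, and $\Sp=\Sp^{mn-1}$. We say that a measurable function $\Om$ on $\R^n\times\Sp$ belongs to $\mathcal K_q$ if for every $x$
$$
\int_\Sp\Om(x,\theta)\,d\theta=0,\qquad \|\Om(x,\cdot)\|_{L^q(\Sp)}\le1 .
$$
For Schwartz functions $\vec f=(f_1,\dots,f_m)$ on $\R^n$ we set
$$
T_\Om^*(\vec f\,)(x)=\sup_{0<\ep<R}\Big|\int_{\ep<|y|<R}\frac{\Om(x,y/|y|)}{|y|^{mn}}\prod_{i=1}^m f_i(x-y_i)\,dy\Big|,
$$
and we write $T_\Om$ for the principal value. Since $\Om(x,\cdot)$ may be chosen freely at each point, bounding these operators amounts to bounding the \emph{pointwise supremum} of all rough operators of the first kind. By the method of rotations they are tied to the multilinear Hilbert transforms
$$
H_\theta(\vec f\,)(x)=\textup{p.v.}\int_{-\infty}^{\infty}\prod_{i=1}^m f_i(x-t\theta_i)\,\frac{dt}t,\qquad \theta=(\theta_1,\dots,\theta_m)\in\Sp,
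$$
and to their maximal truncations $H_\theta^*$. For $n=1$ and $m=2$, bounds for $H_\theta$ are due to Lacey and Thiele \cite{LT}, and bounds uniform in $\theta$ are known in the open Banach range \cite{UW}. The triangular Hilbert transform and one trilinear case were recently bounded in \cite{O1}, \cite{O2}. For general $m$ boundedness is open; see \cite{DKT}.

Our main result is the following.

\begin{theorem}\label{Main}
Let $1<q\le\infty$, and assume $q\ge1+1/n$ if $n\ge3$. Let $1<p_1,\dots,p_m<\infty$ and $1/p=\sum_i1/p_i$. The following are equivalent.
\begin{enumerate}
\item[(a)] For every nonempty $J\subset\{1,\dots,m\}$,
\begin{equation}\label{range}
\sum_{i\in J}\frac n{p_i}<1+\frac{n|J|-1}{q'} .
\end{equation}
\item[(b)] $\|T_\Om^*(\vec f\,)\|_{L^p}\le C\prod_i\|f_i\|_{L^{p_i}}$ uniformly in $\Om\in\mathcal K_q$.
\item[(c)] $\big\|\,\|H_\theta^*(\vec f\,)(x)\|_{L^{q'}(\Sp,d\theta)}\big\|_{L^p(\R^n,dx)}\le C\prod_i\|f_i\|_{L^{p_i}}$.
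\item[(d)] $T_\Om$ maps $L^{p_1}\times\dots\times L^{p_m}$ to $L^p$ for every $\Om\in\mathcal K_q$ that is odd in $\theta$.
\end{enumerate}
\end{theorem}

When $n=1$, condition \eqref{range} is the one found in \cite{DS} for constant kernels, so the dependence on $x$ costs nothing. In that case (c) holds for every $m$, every $p\ge1$, and every $q'<\infty$. When $n\ge2$ and $q<\infty$ the range is strictly smaller than for constant kernels. At $p_1=\dots=p_m=2$ we obtain the exponent of Calder\'on and Zygmund in dimension $d=mn$.

\begin{cor}\label{Ltwo}
Let $m\ge2$, $n\ge1$, and $q>1$. All $T_\Om$ with $\Om\in\mathcal K_q$ map $L^2\times\dots\times L^2$ to $L^{2/m}$ if and only if $q>2(mn-1)/(mn)$.
\end{cor}

For bilinear operators on the line we can go far beyond integrable kernels. If $\mu$ is a measure on $\Sp^1$, we define $T_\mu^*$ by writing the integral in polar coordinates and replacing $\Om\,d\theta$ by $d\mu$.

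\begin{theorem}\label{Meas}
Let $m=2$, $n=1$, $0<\gamma\le1$, and $1<p_1,p_2,p<\infty$ with $1/p=1/p_1+1/p_2$. For $f_i\in L^{p_i}(\R)$ there is a function $F$ with $\|F\|_{L^p}\le C\|f_1\|_{L^{p_1}}\|f_2\|_{L^{p_2}}$ and the following property. For every $x$ and every complex measure $\mu$ on $\Sp^1$ such that $|\mu|(I)\le|I|^\gamma$ for all arcs $I$, we have
$$
\int_{\Sp^1}H_\theta^*(f_1,f_2)(x)\,d|\mu|(\theta)\le F(x),
$$
and also $T_\mu^*(f_1,f_2)(x)\le F(x)$ if $\mu(\Sp^1)=0$.
\end{theorem}

\begin{cor}\label{Dim}
Let $f_1,f_2$ be as in Theorem \ref{Meas}. For almost every $x$, the principal value $H_\theta(f_1,f_2)(x)$ exists for all $\theta$ outside a set of Hausdorff dimension zero.
\end{cor}

Despite the uniform bounds for $H_\theta$, neither $q=1$ nor $\gamma=0$ is admissible.

\begin{theorem}\label{Fail}
Let $m=2$ and $n=1$. There is an odd $\Om\in\mathcal K_1$ such that $T_\Om$ is unbounded from $L^{p_1}\times L^{p_2}$ to $L^p$ for every choice of exponents. In particular $\sup_\theta|H_\theta|$ is unbounded.
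\end{theorem}

Two things are not achieved here. For $n\ge3$ and $q<1+1/n$ we prove Theorem \ref{Main} only conditionally, namely under the linear estimate $(N_{q'})$ of Section \ref{single}, which is the open Kakeya type problem mentioned above. Moreover, our estimates for $H_\theta$ are averaged in $\theta$ and give no bound for a prescribed direction.

We follow the scheme of \cite{DR} and \cite{GHH}: we split the operator according to frequency, prove exponential decay at one point and slow growth elsewhere, and interpolate. The wavelet expansion of the symbol in \cite{GHH} relies on orthogonality in $x$, which a variable kernel destroys. We obtain the decay instead from the square integrability of the matrix coefficients of the affine group, the identity behind Calder\'on's reproducing formula. The slow growth comes from shifted square functions, as in \cite{Mu} and \cite{DS}, together with a Calder\'on--Zygmund decomposition in which the bad terms are summed by a martingale inequality.

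We write $M$ for the Hardy--Littlewood maximal operator and $M_rf=(M|f|^r)^{1/r}$. The norm of $L^p(L^r)$ is taken first in $\theta\in\Sp$ and then in $x\in\R^n$. We set $w(x)=(1+|x|)^{-n-1}$ and $w_l(x)=2^{ln}w(2^lx)$. The operator $\EE_k$ averages in $x$ over the dyadic cubes of side $2^k$. Constants may depend on $m$, $n$, the exponents, and the fixed auxiliary functions.

\section{Estimates at a single scale}\label{single}

For $\omega\in\Sp^{n-1}$ and $1<r<\infty$ let
$$
\mathcal M_\omega g(x)=\sup_{h>0}\frac1h\int_0^h|g(x-t\omega)|\,dt,\qquad
\mathcal N_rg(x)=\|\mathcal M_\omega g(x)\|_{L^r(\Sp^{n-1},d\omega)} .
$$
We consider the property
\begin{equation}
\mathcal N_r\text{ is bounded on }L^s(\R^n)\text{ if }1<s<\infty\text{ and }\frac ns<1+\frac{n-1}r. \tag{$N_r$}
\end{equation}

\begin{lemma}[\cite{CDR}]\label{Nik}
Property $(N_r)$ holds if $n\le2$ or $r\le n+1$.
\end{lemma}

For $n=1$ this is the maximal theorem. For $n\ge2$ the bound is proved in \cite{CDR}, for all $r$, under the restriction $s\le s_0=\max(2,\frac{n+1}2)$. If $s>s_0$ we use $\mathcal M_\omega g\le(\mathcal M_\omega|g|^{s/s_0})^{s_0/s}$ and apply that bound to the pair $(s_0,\max(1,rs_0/s))$, which is admissible when $n=2$ or $r\le n+1$.

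Given a smooth function $\beta$ supported in $[1/2,2]$ and $k\in\Z$, define
\begin{align*}
X_k(\vec g\,)(x,\theta)&=\int\prod_{i}g_i(x-2^kt\theta_i)\,\beta(t)\,dt,\\
Y_k(\vec g\,)(x,\theta)&=\int_{1/2}^2\prod_{i}|g_i(x-2^kt\theta_i)|\,dt ,
\end{align*}
so that $|X_k|\le CY_k$. In the next two lemmas any index can play the role of the first.

\begin{lemma}\label{Size}
Let $Q$ be a cube of side $2^k$ and $x,z\in Q$. Then
\begin{align}
\|Y_k(\vec g\,)(x,\cdot)\|_{L^r(\Sp)}&\le C\,\mathcal N_rg_1(x)\prod_{i\ge2}M_rg_i(z),\label{size1}\\
\Big\|\frac1{|Q|}\int_QY_k(\vec g\,)(u,\cdot)\,du\Big\|_{L^r(\Sp)}&\le\frac C{|Q|}\Big(\int_{9Q}|g_1|\Big)\prod_{i\ge2}M_rg_i(z).\label{size2}
\end{align}
\end{lemma}

\begin{proof}
We may assume $k=0$ and $g_i\ge0$. If $G\ge0$ and $y=\rho\theta$ with $1\le\rho\le2$, then $\int_{1/2}^2G(t\theta)dt\le2\int_{1/4}^2G(ty)dt$. Hence
\begin{equation}\label{extend}
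\Big\|\int_{1/2}^2G(t\theta)\,dt\Big\|_{L^r(\Sp)}\le C\Big\|\int_{1/4}^2G(ty)\,dt\Big\|_{L^r(\{|y_1|,\dots,|y_m|\le2\})}.
\end{equation}
Take $G(y)=\prod g_i(x-y_i)$ and move the $L^r$ norm in $y_2,\dots,y_m$ inside the $t$ integral. This produces the factors $M_rg_i(z)$. What is left is $\int_{1/4}^2g_1(x-ty_1)dt\le2\mathcal M_{y_1/|y_1|}g_1(x)$, and \eqref{size1} follows.

For \eqref{size2} take $G(y)=\int_Q\prod g_i(u-y_i)du$. If $|y_1|\le4$, then
$$
G(y)\le\int_{9Q}g_1(u)\prod_{i\ge2}g_i(u+y_1-y_i)\,du .
$$
Now apply \eqref{extend} and move the $L^r$ norm inside the integrals in $t$ and $u$.
\end{proof}

\begin{lemma}\label{Smooth}
Let $\delta=1/(2n+4)$ and $\la\ge1$, and suppose that $\wh{g_1}$ is supported in $\{|\xi|\ge\la\}$. There is a function $D\ge0$ with $\|D\|_{L^2}\le C\la^{-\delta}\|g_1\|_{L^2}$ such that
$$
\|X_0(\vec g\,)(x,\cdot)\|_{L^2(\Sp)}\le D(x)\prod_{i\ge2}\|g_i\|_{L^2(B(x,2))}.
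$$
\end{lemma}

\begin{proof}
Fix a real Schwartz function $\phi$ with $\phi\ge1$ on $[-3,4]^n$ and $\wh\phi$ supported in $\{|\xi|\le1/2\}$. For $v\in\Z^n$ let $x\in Q_v=v+[0,1)^n$, and put
$$
h=g_1\phi(\cdot-v),\qquad a_v=\|(1+|\cdot-v|)^nh\|_{L^2}.
$$
Then $\sum_va_v^2\le C\|g_1\|_{L^2}^2$, and $\wh h$ is supported in $\{|\xi|\ge\la/2\}$. With $G(y)=\prod g_i(x-y_i)$, expanding the square gives
$$
\|X_0(\vec g\,)(x,\cdot)\|_{L^2(\Sp)}^2=\int_{1/4}^4\int_{\R^{mn}}G(y)\overline{G(\alpha y)}\,\frac{\beta(|y|)\overline{\beta(\alpha|y|)}}{|y|^{mn-2}}\,dy\,d\alpha .
$$
We substitute $g_1=h/\phi(\cdot-v)$ and include the two factors $1/\phi$ in the weight. The weight is smooth in $y_1$, with uniform bounds, and it vanishes unless $|y|\le2$ and $|\alpha y|\le2$. We write it as a Fourier integral in $y_1$ and apply the Cauchy--Schwarz inequality in $y_2,\dots,y_m$. This gives the asserted pointwise bound with
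\begin{align*}
D(x)^2&=C\int_{\R^n}\int_{1/4}^4|I(x,\alpha,\zeta)|\,d\alpha\,w(\zeta)\,d\zeta,\\
I(x,\alpha,\zeta)&=\int_{\R^n}h(x-u)\overline{h(x-\alpha u)}e^{2\pi i\zeta\cdot u}\,du .
\end{align*}

Fix $\zeta$. We have $|I(x,\alpha,\zeta)|=|U(\alpha,(1-\alpha)x)|$, where
$$
U(\alpha,b)=\int h(z)e^{-2\pi i\zeta\cdot z}\,\overline{h(\alpha z+b)}\,dz=\int\overline{\wh h(\xi)}\,\wh h(\alpha\xi+\zeta)e^{-2\pi ib\cdot\xi}\,d\xi .
$$
The integral of $|\wh h|^2$ over any line is at most $Ca_v^2$, by Plancherel's theorem along the line and the Cauchy--Schwarz inequality in the orthogonal variables. Therefore
$$
\iint|U|^2\,db\,d\alpha=\int|\wh h(\xi)|^2\int|\wh h(\alpha\xi+\zeta)|^2\,d\alpha\,d\xi\le C\la^{-1}a_v^4 .
$$
We use this when $|1-\alpha|>\tau$, and the trivial bound $|I|\le Ca_v^2$ otherwise, to get
$$
\int_{Q_v}\int_{1/4}^4|I|\,d\alpha\,dx\le C\big(\tau+\tau^{-n/2}\la^{-1/2}\big)a_v^2 .
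$$
Choose $\tau=\la^{-1/(n+2)}$, integrate in $\zeta$, and sum over $v$.
\end{proof}

\section{Decomposition of the operators}\label{decomp}

Fix a Schwartz function $\varphi$ on $\R^n$ with $\wh\varphi=1$ for $|\xi|\le1$ and $\wh\varphi=0$ for $|\xi|\ge2$. Let $S_l$ be the operator with multiplier $\wh\varphi(2^{-l}\xi)$ and let $\Delta_l=S_l-S_{l-1}$. For a sequence $G=(G_k)$ we write
$$
G^*=\sup_{K\le K'}\Big|\sum_{k=K}^{K'}G_k\Big| .
$$
In proving estimates we restrict $k$ to a finite interval; the constants will not depend on it.

Choose $\beta\ge0$ with $\sum_k2^{-k}\beta(2^{-k}t)=1/t$ for $t>0$, and put $c_0=\int\beta$. Define
\begin{align*}
A^0_k(\vec f\,)&=X_k(S_{-k}\vec f\,)-c_0\prod_iS_{-k}f_i,\\
A^j_k(\vec f\,)&=X_k(S_{j-k}\vec f\,)-X_k(S_{j-1-k}\vec f\,),\qquad j\ge1 .
\end{align*}
For bounded uniformly continuous functions we have
\begin{equation}\label{expand}
X_k(\vec f\,)=c_0\prod_iS_{-k}f_i+\sum_{j\ge0}A_k^j(\vec f\,),
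\end{equation}
and the first term on the right does not depend on $\theta$. Writing $|\vec f\,|=(|f_1|,\dots,|f_m|)$, we set
$$
\mathcal R(x,\theta)=\prod_iMf_i(x)+\sum_{j\ge0}\big(A^j(\vec f\,)^*+A^j(|\vec f\,|)^*\big)(x,\theta).
$$
By \eqref{expand}, $\sup_kX_k(|\vec f\,|)\le C\mathcal R$. An integral over $[\ep,R]$ against $dt/t$ differs from $\sum_{\ep\le2^k\le R}X_k(\vec f\,)$ by at most $C\sup_kX_k(|\vec f\,|)$. Hence
$$
\Big|\int_\ep^R\prod_if_i(x-t\theta_i)\,\frac{dt}t-c_{\ep,R}(x)\Big|\le C\,\mathcal R(x,\theta)
$$
with $c_{\ep,R}(x)$ independent of $\theta$. Consequently
\begin{equation}\label{major}
\begin{split}
T_\Om^*(\vec f\,)(x)&\le C\int_\Sp|\Om(x,\theta)|\,\mathcal R(x,\theta)\,d\theta,\\
H^*_\theta(\vec f\,)(x)&\le C\big(\mathcal R(x,\theta)+\mathcal R(x,-\theta)\big).
\end{split}
\end{equation}

\begin{lemma}\label{Zero}
If $1<p_i<\infty$ and $1/p=\sum1/p_i$, then
$$
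\big\|\sup_\theta A^0(\vec f\,)^*\big\|_{L^p}\le C\prod_i\|f_i\|_{L^{p_i}}.
$$
\end{lemma}

\begin{proof}
The kernel of $A_k^0$ is $2^{-kmn}\Psi_\theta(2^{-k}y)$, where
$$
\Psi_\theta(y)=\int\Big(\prod_i\varphi(y_i-t\theta_i)-\prod_i\varphi(y_i)\Big)\beta(t)\,dt .
$$
This is a Schwartz function of $y$ with integral zero, and it depends smoothly on $\theta\in\R^{mn}$. After a smooth cutoff in $\theta$ we expand in a Fourier series. For $\theta\in\Sp$ this gives $\Psi_\theta=\sum_{v\in\Z^{mn}}e^{iv\cdot\theta}\Psi^v$, where each $\Psi^v$ has integral zero and Schwartz seminorms that decay rapidly in $v$.

The kernel $\sum_k2^{-kmn}\Psi^v(2^{-k}y)$ defines a Coifman--Meyer operator. Its partial sums differ from truncations of that operator by at most a multiple of $\prod Mf_i$. The maximal truncation of a multilinear Calder\'on--Zygmund operator is bounded for all $1<p_i<\infty$ by \cite{GT}, so it only remains to sum over $v$.
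\end{proof}

For $j\ge1$, an \emph{elementary family of order $j$} is a sequence of operators
$$
E_k(\vec f\,)=X_k(P^1_{j-k}f_1,\dots,P^m_{j-k}f_m).
$$
Here $\beta$ is any smooth function supported in $[1/2,2]$, and $P^i_l$ has multiplier $\psi_i(2^{-l}\xi)$ with $\psi_i$ smooth and supported in $\{|\xi|\le2\}$. We require that, after a permutation of the indices, $\psi_1$ is supported in $\{1/2\le|\xi|\le2\}$ and one of the following holds:
\begin{enumerate}
\item[(I)] $\psi_2,\dots,\psi_m$ are supported in $\{|\xi|\le1/(8m)\}$;
\item[(II)] $\psi_2$ vanishes near the origin.
\end{enumerate}
Constants may depend on $\beta$ and the $\psi_i$, but not on $j$.

The sequence $A^j$ is a sum of finitely many elementary families whose number and auxiliary functions do not depend on $j$. To see this, put $l=j-k$ and telescope, so that one entry carries $\Delta_l$. Then write each remaining $S_l$ or $S_{l-1}$ as $S_{l-c}$ plus operators $\Delta_{l-d}$ with $0\le d<c$, where $2^c\ge16m$.

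\section{Decay at a good point}

We use two facts from Littlewood--Paley theory. First, let $1<s<\infty$ and let $\wh{G_l}$ be supported in $\{2^{l-2}\le|\xi|\le2^{l+2}\}$. Then
\begin{equation}\label{LP}
\|G^*\|_{L^s}\le C\Big\|\Big(\sum_l|G_l|^2\Big)^{1/2}\Big\|_{L^s}.
\end{equation}
Indeed, in each residue class modulo $10$ the partial sums are obtained from the full sum by smooth frequency cutoffs, so they are dominated by its maximal function.

Second, let $P_l$ be one of the $P_l^i$, let $|y|\le2$, and let $j\ge1$. Then
\begin{equation}\label{shift}
\begin{split}
\big\|\sup_l|P_lf(\cdot-2^{j-l}y)|\big\|_{L^s}&\le Cj\|f\|_{L^s},\\
\Big\|\Big(\sum_l|P_lf(\cdot-2^{j-l}y)|^2\Big)^{1/2}\Big\|_{L^s}&\le Cj\|f\|_{L^s},
\end{split}
\end{equation}
the latter provided the multiplier vanishes near the origin; compare \cite{Mu}. These vector-valued convolution operators are bounded on $L^\infty$ and on $L^2$, respectively. In H\"ormander's condition with increment $h$, the $l$th kernel contributes $O(2^l|h|)$ if $2^l|h|\le1$, $O((2^l|h|)^{-1})$ if $2^l|h|\ge2^{j+2}$, and $O(1)$ otherwise. The total is $O(j)$, which proves \eqref{shift}.

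\begin{prop}\label{Good}
For every $1<R<\infty$ there is an $\ep>0$ such that every elementary family of order $j$ satisfies
$$
\|E(\vec f\,)^*\|_{L^R(\R^n\times\Sp)}\le C2^{-\ep j}\prod_i\|f_i\|_{L^{mR}} .
$$
\end{prop}

\begin{proof}
Let $1<s,s_i<\infty$ with $1/s=\sum1/s_i$, and fix $\theta$. In case (I), $E_k(\cdot,\theta)$ has spectrum in $\{2^{j-k-2}\le|\xi|\le2^{j-k+2}\}$, and we use \eqref{LP}. In case (II) we use $E^*\le\sum|E_k|$. Minkowski's inequality in $t$ leaves a product of one or two shifted square functions with shifted maximal functions. By \eqref{shift},
\begin{equation}\label{poly}
\|E(\vec f\,)^*\|_{L^s(\R^n\times\Sp)}\le Cj^m\prod_i\|f_i\|_{L^{s_i}}.
\end{equation}

Next we apply Lemma \ref{Smooth}, rescaled, with $\la=2^{j-1}$. In case (I),
$$
\|E^*\|_{L^2(\R^n\times\Sp)}\le C\Big(\sum_k\|E_k\|^2_{L^2(\R^n\times\Sp)}\Big)^{1/2}\le C2^{-\delta j}\|f_1\|_{L^2}\prod_{i\ge2}\|f_i\|_{L^\infty}.
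$$
In case (II),
\begin{align*}
\|E^*\|_{L^1(\R^n\times\Sp)}&\le C2^{-\delta j}\sum_k\|P^1_{j-k}f_1\|_{L^2}\|P^2_{j-k}f_2\|_{L^2}\prod_{i\ge3}\|f_i\|_{L^\infty}\\
&\le C2^{-\delta j}\|f_1\|_{L^2}\|f_2\|_{L^2}\prod_{i\ge3}\|f_i\|_{L^\infty}.
\end{align*}
In either case the point $(\frac1{mR},\dots,\frac1{mR})$ lies strictly between the point where we have decay and a point where \eqref{poly} holds. We linearize $E^*$ by measurable choices $K(x,\theta)$, $K'(x,\theta)$ and apply the multilinear Riesz--Thorin theorem.
\end{proof}

\section{Weak type estimates near the vertices}

We need the following vector-valued form of the Rosenthal--Burkholder inequality \cite{Bu}.

\begin{lemma}\label{Ros}
Let $1<s\le r<\infty$ and let $j\ge1$ be an integer. Let $W_k\in L^s(L^r)$ be finitely many nonnegative functions, with $W_k$ constant in $x$ on dyadic cubes of side $2^{k-j}$. Then, with all norms taken in $L^s(L^r)$,
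$$
\Big\|\sum_kW_k\Big\|\le Cj\Big[\Big\|\sum_k\EE_kW_k\Big\|+\Big(\sum_k\|W_k\|^s\Big)^{1/s}\Big].
$$
\end{lemma}

\begin{proof}
It suffices to prove the estimate without the factor $j$ when $k$ runs through one residue class modulo $j$. The functions $W_k-\EE_kW_k$, in order of decreasing $k$, are then martingale differences. The square function inequality in the UMD space $L^r$ (see \cite{HNVW}) gives
$$
\Big\|\sum W_k\Big\|\le C\Big\|\sum\EE_kW_k\Big\|+C\Big\|\Big(\sum W_k^2\Big)^{1/2}\Big\| .
$$
For every $\eta>0$ we have $(\sum W_k^2)^{1/2}\le\eta\sum W_k+\eta^{-1}\sup W_k$. The first term is absorbed when $\eta$ is small. For the second, $s\le r$ implies $\|\sup_kW_k(x,\cdot)\|_{L^r}^s\le\sum_k\|W_k(x,\cdot)\|_{L^r}^s$.
\end{proof}

\begin{prop}\label{Weak}
Let $1<r<\infty$ and assume $(N_r)$. Let $1<p_i<\infty$ and $1/p=\sum1/p_i$. Suppose that one index satisfies $n/p_i<1+(n-1)/r$ and that $p_i>r$ for all the others. Then every elementary family of order $j$ satisfies
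$$
\big\|\,\|E(\vec f\,)^*\|_{L^r(\Sp)}\big\|_{L^{p,\infty}}\le Cj^2\prod_i\|f_i\|_{L^{p_i}} .
$$
\end{prop}

\begin{proof}
The conditions (I) and (II) enter only through Proposition \ref{Good}, so we may call the exceptional index $1$. It suffices to prove that
\begin{equation}\label{goal}
\big|\{x:\|E(\vec f\,)^*(x,\cdot)\|_{L^r}>Cj^2\}\big|\le C\Lambda,\qquad\Lambda=\sum_i\|f_i\|_{L^{p_i}}^{p_i}.
\end{equation}
The estimate at height $\la$ then follows by applying \eqref{goal} to the functions $\la^{-p/p_i}f_i/\|f_i\|_{L^{p_i}}$.

We perform the Calder\'on--Zygmund decomposition of $f_i$ in $L^{p_i}$ at height $1$. Thus $f_i=g_i+b_i$, where $|g_i|\le C$ and $\|g_i\|_{L^{p_i}}^{p_i}\le\Lambda$, and $b_i=\sum_Qb_Q$. The dyadic cubes $Q$ are disjoint, $b_Q$ is supported in $Q$, and
$$
\int b_Q=0,\qquad\|b_Q\|_{L^{p_i}}^{p_i}\le C|Q|,\qquad\sum_Q|Q|\le\Lambda .
$$
If $Q$ has side $2^l$ and center $c_Q$, let $Q^\dagger=B(c_Q,8\sqrt n\,2^l)$. Let $\mathcal E$ be the union of all the $Q^\dagger$, for all $i$, and of the sets $\{M_rf_i>1\}$ with $i\ge2$. Since $p_i>r$ for $i\ge2$, we have $|\mathcal E|\le C\Lambda$.

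Choose $R\ge r$ with $mR\ge\max p_i$. Proposition \ref{Good} gives $\|E(\vec g\,)^*\|^R_{L^R(L^r)}\le C\Lambda$, which is enough for the good part. The remainder is
$$
\sum_{i=1}^mE(g_1,\dots,g_{i-1},b_i,f_{i+1},\dots,f_m).
$$
Fix $i$. The function $f_1$ does not occur in this sum, so every entry $h$ other than $b_i$ satisfies $M_rh\le C$ off $\mathcal E$. We relabel the $i$th term as $E(b,h_2,\dots,h_m)$ and put $s=\min(p_i,r)$. By $(N_r)$, $\mathcal N_r$ is bounded on $L^s$, and $\|b_Q\|_{L^s}^s\le C|Q|$.

Let $\vec h_k=(w_{j-k}*|h_2|,\dots,w_{j-k}*|h_m|)$. Since $M_r(w_l*|h|)\le CM_rh$, the entries of $\vec h_k$ also have $M_r$ bounded off $\mathcal E$. If $P_{j-k}$ denotes the operator that acts on $b$, then
\begin{equation}\label{dom}
|E_k(u,h_2,\dots,h_m)|\le CY_k(P_{j-k}u,\vec h_k)\le CY_k(w_{j-k}*|u|,\vec h_k).
\end{equation}
We divide the pairs $(k,Q)$, where $Q$ has side $2^l$, into two groups.

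\smallskip
\emph{The pairs with $k\le l$ or $k>l+(n+1)j$.} For $x\notin\mathcal E$, \eqref{dom} and \eqref{size1} with $g_1=1$ give
$$
\|E_k(b_Q,h_2,\dots,h_m)(x,\cdot)\|_{L^r}\le C\sup_{|y|\le2^{k+1}}|P_{j-k}b_Q(x-y)| .
$$
If $k\le l$, then $x\notin Q^\dagger$ implies that the supremum is at most
$$
C\|b_Q\|_{L^1}2^k|x-c_Q|^{-n-1}.
$$
Its integral off $Q^\dagger$ is at most $C2^{k-l}|Q|$. If $k>l$, the vanishing integral of $b_Q$ bounds the supremum by
$$
C\|b_Q\|_{L^1}2^l2^{(j-k)(n+1)}(1+2^{-k}|x-c_Q|)^{-n-1},
$$
whose integral is at most $C2^{l-k+(n+1)j}|Q|$. So the sum of the absolute values of all terms in this group has norm at most $C\Lambda$ in $L^1(\R^n\setminus\mathcal E;L^r)$.

\smallskip
\emph{The pairs with $k=l+\nu$ and $1\le\nu\le(n+1)j$.} Fix $\nu$. Let $B_l$ be the sum of the $b_Q$ over the cubes of side $2^l$, and set
$$
V_k=Y_k(w_{j-k}*|B_{k-\nu}|,\vec h_k),\qquad W_k=\chi_{\mathcal G_k}\EE_{k-j}V_k,
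$$
where $\mathcal G_k$ is the union of the dyadic cubes of side $2^k$ that are not contained in $\mathcal E$. Each entry of $V_k$ changes by at most a constant factor under a translation of length $\sqrt n\,2^{k-j}$. Hence $V_k$ and $W_k$ are comparable on $\mathcal G_k$, a set which contains $\R^n\setminus\mathcal E$.

In each cube of $\mathcal G_k$ we apply Lemma \ref{Size} with a point $z\notin\mathcal E$. From \eqref{size1} we obtain
$$
\sum_k\|W_k\|^s_{L^s(L^r)}\le C\sum_k\big\|\mathcal N_r(w_{j-k}*|B_{k-\nu}|)\big\|_{L^s}^s\le C\sum_k\|B_{k-\nu}\|_{L^s}^s\le C\Lambda .
$$
From \eqref{size2} and $w_{-k}*w_{j-k}\le Cw_{-k}$ we obtain
$$
\Big\|\sum_k\EE_kW_k(x,\cdot)\Big\|_{L^r}\le C\sum_kw_{-k}*|B_{k-\nu}|(x).
$$
The integral of the last sum against a function $u\ge0$ is at most
$$
C\sum_Q|Q|\inf_QMu\le C\int_{\bigcup Q}Mu\le C\Lambda^{1/s}\|u\|_{L^{s'}} .
$$
Thus Lemma \ref{Ros} yields $\|\sum_kW_k\|_{L^s(L^r)}\le Cj\Lambda^{1/s}$. Summing over $\nu$, we see that this group contributes at most $Cj^2\Lambda^{1/s}$ to the norm in $L^s(\R^n\setminus\mathcal E;L^r)$.

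Chebyshev's inequality now gives \eqref{goal}.
\end{proof}

\section{Boundedness in the full range}

\begin{prop}\label{Full}
Let $1<r<\infty$ and assume $(N_r)$. If $1<p_i<\infty$ and \eqref{range} holds with $q'=r$, then there is an $\ep>0$ such that every elementary family of order $j$ satisfies
$$
\|E(\vec f\,)^*\|_{L^p(L^r)}\le C2^{-\ep j}\prod_i\|f_i\|_{L^{p_i}} .
$$
\end{prop}

\begin{proof}
Put $a_i=1/p_i$ and $\kappa=(1-1/r)/n$. Condition \eqref{range} says that $a$ belongs to
$$
\mathcal P=\Big\{a\in(0,1)^m:\ \sum_i(a_i-1/r)_+<\kappa\Big\}.
$$
Proposition \ref{Weak} applies on each of the boxes
$$
\mathcal B_i=\{a:\ 0<a_i<1/r+\kappa,\quad0<a_l<1/r\ \text{ for }l\ne i\}.
$$
Given $a\in\mathcal P$, choose $\eta_i>(a_i-1/r)_+/\kappa$ with $\sum\eta_i=1$. Then $0<a_i<1/r+\eta_i\kappa$ for all $i$, which means that $a\in\sum\eta_i\mathcal B_i$. So $\mathcal P$ lies in the convex hull of the boxes.

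By duality it suffices to estimate, uniformly, the scalar multilinear operators
$$
T(\vec f\,)(x)=\int_\Sp\Phi(x,\theta)\sum_{k=K(x,\theta)}^{K'(x,\theta)}E_k(\vec f\,)(x,\theta)\,d\theta,\qquad\|\Phi(x,\cdot)\|_{L^{r'}}\le1 .
$$
The restricted weak type inequality
$$
\la\,\big|\{|T(\chi_{F_1},\dots,\chi_{F_m})|>\la\}\big|^{\sum a_i}\le B\prod_i|F_i|^{a_i}
$$
is preserved by taking geometric means. It therefore holds with $B=Cj^2$ at every $a\in\mathcal P$. By Proposition \ref{Good} it holds with exponential decay at $(\frac1{mr},\dots,\frac1{mr})$. Since $\mathcal P$ is open, a further geometric mean gives exponential decay at every point of $\mathcal P$. Finally, we enclose $a$ in the interior of a small nondegenerate simplex in $\mathcal P$. The multilinear Marcinkiewicz theorem \cite[Section 7.2]{Gr} converts the restricted weak type bounds at its vertices into the strong bound at $a$.
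\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}, sufficiency]
Assume (a). If $q=\infty$, then \eqref{range} also holds for all large finite $q$, so we may assume $q<\infty$. Property $(N_{q'})$ holds by Lemma \ref{Nik}. Lemma \ref{Zero} and Proposition \ref{Full} give
$$
\|\mathcal R\|_{L^p(L^{q'})}\le C\prod_i\|f_i\|_{L^{p_i}},
$$
and (b) and (c) follow from \eqref{major}. Clearly (b) implies (d). So does (c), because $T_\Om=\frac12\int\Om H_\theta\,d\theta$ for odd $\Om$. We show that (d) implies (a) in Section \ref{counter}.
\end{proof}

By the usual density argument, (b) extends to all $f_i\in L^{p_i}$, and the principal value defining $T_\Om$ exists almost everywhere.

\begin{proof}[Proof of Corollary \ref{Ltwo}]
When all $p_i=2$, the strongest of the conditions \eqref{range} is the one with $|J|=m$, and it reads $q>2-2/(mn)$. For $n\ge3$ this number is at least $1+1/n$, so Theorem \ref{Main} gives sufficiency. The proof of necessity in Section \ref{counter} is valid for every $q>1$.
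\end{proof}

\section{Boundedness when the kernel is a measure}

In this section $m=2$ and $n=1$. We need a version of Proposition \ref{Good} with the precise rate of decay.

\begin{lemma}\label{Half}
Every elementary family of order $j$ satisfies
$$
\|E(f_1,f_2)^*\|_{L^2(L^2)}\le Cj\,2^{-j/2}\|f_1\|_{L^4}\|f_2\|_{L^4}.
$$
\end{lemma}

\begin{proof}
By Proposition \ref{Good} we may assume $j\ge4$. We decompose the output in the variable $x$ as
$$
E_k=S_{-k}E_k+\sum_{\nu=1}^{j+2}\Delta_{\nu-k}E_k,
$$
and we give the first term the index $\nu=0$. Consider $k=0$, and write $\la=2^j$, $g_i=P^i_jf_i$, and $\sigma=\theta_1-\theta_2$. The symbol of $X_0$ is $\wh\beta(\sigma\xi+\theta_2\zeta)$, where $\xi$ is the frequency of $g_1$ and $\zeta$ is that of the output.

In the $\nu$th term we have $|\xi|\ge\la/2$ and $|\zeta|\le2^{\nu+1}$. So if $|\sigma|\ge2^{\nu+3}/\la$, then $|\sigma\xi+\theta_2\zeta|\ge\la|\sigma|/4$. For such $\theta$ we may replace $\beta$ in that term by the function $\beta_\sigma$ with Fourier transform $\wh\beta(u)(1-\wh\varphi(8u/(\la|\sigma|)))$. It satisfies
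\begin{equation}\label{tail}
|\beta_\sigma(t)|\le C(1+\la|\sigma|)^{-1}(1+|t|)^{-4}.
\end{equation}

\emph{The term $\nu=0$.} It vanishes in case (I). In case (II) we use \eqref{tail}, which $\beta$ itself satisfies when $|\sigma|\le8/\la$. Together with $w(x+t\theta_i)\le(1+|t|)^2w(x)$ it gives
$$
|S_0E_0(x,\theta)|\le C(1+\la|\sigma|)^{-1}\prod_{i=1}^2\big(w*|g_i|^2(x)\big)^{1/2}.
$$
The first factor has norm $O(\la^{-1/2})$ in $L^2(\Sp^1)$. By duality and the maximal theorem,
$$
\Big\|\sum_kw_{-k}*|P^i_{j-k}f_i|^2\Big\|_{L^2}\le C\Big\|\sum_k|P^i_{j-k}f_i|^2\Big\|_{L^2}\le C\|f_i\|_{L^4}^2 .
$$
Rescaling and using the Cauchy--Schwarz inequality in $k$, we get
$$
\Big\|\sum_k|S_{-k}E_k|\Big\|_{L^2(L^2)}\le C\la^{-1/2}\|f_1\|_{L^4}\|f_2\|_{L^4}.
$$

\emph{The terms $\nu\ge1$.} We claim that
\begin{equation}\label{claim}
\|\Delta_\nu E_0\|^2_{L^2(L^2)}\le C\la^{-1}Z,\qquad Z=\int|g_1|^2M(|g_2|^2)\,dx .
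\end{equation}
Where $|\sigma|\ge2^{\nu+3}/\la$, \eqref{tail} gives $\|\Delta_\nu E_0(\cdot,\theta)\|_{L^2}^2\le C(1+\la|\sigma|)^{-2}Z$. The integral of this in $\theta$ is $O(\la^{-1}Z)$.

Next let $\tau\le2^{\nu+3}/\la$ be dyadic, and let $\Gamma$ be the set of $\theta$ for which $\tau/2<|\sigma|\le\tau$ and $\sigma$ has a given sign. Put $G(z,u)=g_1(z)g_2(z+u)$ and $\varrho=\theta_1/\sigma$. Taking Fourier transforms in $x$ and $z$, we have
$$
\wh{E_0}(\zeta,\theta)=\frac1{|\sigma|}\int_{I_\tau}\wh G(\zeta,u)e^{-2\pi i\zeta u\varrho}\beta(u/\sigma)\,du,
$$
where $I_\tau=\{u:\tau/4\le u\operatorname{sgn}\sigma\le2\tau\}$. The map $\theta\mapsto\varrho$ is injective on $\Gamma$, and $|d\varrho|=\sigma^{-2}d\theta$. We separate the variables by writing $\beta(u/\sigma)=\int\tilde\beta(v)|u|^{iv}|\sigma|^{-iv}dv$ with $\tilde\beta\in L^1$. Plancherel's theorem in $\varrho$ then gives
$$
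\int_\Gamma|\wh{E_0}(\zeta,\theta)|^2d\theta\le\frac C{|\zeta|}\int_{|u|\le2\tau}|\wh G(\zeta,u)|^2du .
$$
The integral of the right side over $|\zeta|\ge2^{\nu-1}$ is at most $C2^{-\nu}\tau Z$. Summing over $\tau$ proves \eqref{claim}.

By \eqref{LP} and the rescaled form of \eqref{claim},
\begin{align*}
\big\|\big((\Delta_{\nu-k}E_k)_k\big)^*\big\|^2_{L^2(L^2)}&\le C\la^{-1}\int\sum_k|P^1_{j-k}f_1|^2\,M\big((Mf_2)^2\big)\,dx\\
&\le C\la^{-1}\|f_1\|_{L^4}^2\|f_2\|_{L^4}^2 .
\end{align*}
It remains to sum over the $j+2$ values of $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Meas}]
If $\theta_1\theta_2\ne0$, H\"older's inequality in $t$ shows that \eqref{expand} holds at every $x$ for $f_i\in L^{p_i}$. Our measures have no atoms, so \eqref{major} remains valid for them. By Lemma \ref{Zero} it is enough to bound $\int E^*d|\mu|$ for an elementary family of order $j$. The majorant must be independent of $\mu$, and its $L^p$ norm must decay exponentially in $j$.

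Write $(\frac1{p_1},\frac1{p_2})=\eta(\frac14,\frac14)+(1-\eta)(a_1,a_2)$ with $0<\eta<1$, $a_i>0$, and $a_1+a_2<1$. Choose $R>2/(\gamma\eta)$ and define $r$ by $1/r=\eta/2+(1-\eta)/R$. Proposition \ref{Full} applies at $(a_1,a_2)$ with the norm $L^R$ in $\theta$. We linearize and interpolate this estimate with Lemma \ref{Half} by the complex method. Since $\eta/2\ge1/r-1/R$, we get
\begin{equation}\label{interp}
\|E^*\|_{L^p(L^r)}\le Cj\,2^{-j(1/r-1/R)}\|f_1\|_{L^{p_1}}\|f_2\|_{L^{p_2}} .
\end{equation}

Let $\dot E_k=2^{-j}\partial_\theta E_k$, where $\partial_\theta$ is the derivative along the circle. Then $\dot E=\theta_2E'-\theta_1E''$ for two elementary families $E'$ and $E''$ of order $j$. They are obtained from $E$ by replacing $\beta$ with $t\beta(t)$ and one $\psi_i$ with $2\pi i\xi\psi_i(\xi)$. So \eqref{interp} also holds for $\dot E$.

Partition the circle into arcs $I$ of length comparable to $2^{-j}$. On each of them
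$$
\sup_I(E^*)^r\le C2^j\int_I(E^*+\dot E^*)^r\,d\theta,\qquad|\mu|(I)\le C2^{-j\gamma}.
$$
Summing over $I$ and using H\"older's inequality, we find
$$
\int_{\Sp^1}E^*(x,\theta)\,d|\mu|(\theta)\le C2^{j(1-\gamma)/r}\big\|(E^*+\dot E^*)(x,\cdot)\big\|_{L^r}.
$$
By \eqref{interp}, the right side has $L^p$ norm at most
$$
Cj\,2^{-j(\gamma/r-1/R)}\|f_1\|_{L^{p_1}}\|f_2\|_{L^{p_2}},
$$
and $\gamma/r\ge\gamma\eta/2>1/R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Dim}]
Let $O(x,\theta)$ be the oscillation of the truncated integrals as $\ep\to0$ and $R\to\infty$. It vanishes for Schwartz functions. Approximate $f_1$ and $f_2$ by Schwartz functions and apply Theorem \ref{Meas} to the errors. This gives functions $F_N\to0$ in $L^p$ such that $\int O(x,\theta)\,d|\mu|(\theta)\le F_N(x)$ for all admissible $\mu$.

Hence, for almost every $x$, the Borel set $\{\theta:O(x,\theta)>0\}$ is null for all measures that are admissible for some rational $\gamma>0$. By Frostman's lemma it has Hausdorff dimension zero.
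\end{proof}

\section{Unboundedness outside the range}\label{counter}

\begin{proof}[Proof of Theorem \ref{Main}, necessity]
Let $1<q\le\infty$ and suppose that \eqref{range} fails for some $J$. For $|x|\ge10$ let
$$
D_x=\{y:\ |y_i-x|\le1\text{ for }i\in J,\quad|y_i|\le|x|/2\text{ for }i\notin J\},
$$
and let $\Gamma_x\subset\Sp$ be the set of directions of the points of $D_x$. The union of the segments joining the origin to $D_x$ has measure at most $C|x|^{1+n(m-|J|)}$. It contains the cone over $\Gamma_x$ up to radius $|x|/2$. Hence $|\Gamma_x|\le C|x|^{1-n|J|}$. For a small $c>0$, the function
$$
\Om(x,\theta)=c\,|x|^{(n|J|-1)/q}\big(\chi_{\Gamma_x}(\theta)-\chi_{\Gamma_x}(-\theta)\big)\chi_{\{|x|\ge10\}}
$$
is therefore an odd element of $\mathcal K_q$.

For $i\in J$ let $f_i\ge0$ be smooth, equal to $1$ on $B(0,1)$, and supported in $B(0,2)$. For $i\notin J$ let $f_i\ge0$ be a smooth truncation of $|z|^{-n/p_i}$ that agrees with this function for $1\le|z|\le2R$. Then $\|f_i\|_{L^{p_i}}\le C(\log R)^{1/p_i}$ for $i\notin J$.

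Let $10\le|x|\le R$. For $i\in J$ we have $y_i\cdot x>0$ both on $D_x$ and on the support of $f_i(x-y_i)$. So the negative part of the kernel does not contribute, and integration over $D_x$ gives
$$
T_\Om(\vec f\,)(x)\ge c\,|x|^{-1-(n|J|-1)/q'}\prod_{i\notin J}|x|^{-n/p_i}\ge c\,|x|^{-n/p}.
$$
It follows that
$$
\|T_\Om(\vec f\,)\|_{L^p}\ge c\,(\log R)^{\sum_{i\in J}1/p_i}\prod_i\|f_i\|_{L^{p_i}},
$$
and (d) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Fail}]
Fix a nonzero $\phi\in C_c^\infty((0,1))$ with $0\le\phi\le1$. For integers $N$ and $L$ put
$$
\phi_\nu(z)=\phi(Nz-\nu),\qquad f_2(z)=\sum_{\nu=0}^{N-1}\phi_\nu(z)e^{iL^{2\nu}z},\qquad f_1=\overline{f_2}.
$$
These functions are bounded by $1$ and supported in $[0,1]$. For $x\in[k/N,(k+1)/N)$ with $0\le k<N$, let $\Gamma_x$ be the arc of directions of the vectors $(1,1+\ep)$ with $L^{-2k-1}\le\ep\le2L^{-2k-1}$. Set
$$
\Om(x,\theta)=\frac{\chi_{\Gamma_x}(\theta)-\chi_{\Gamma_x}(-\theta)}{2|\Gamma_x|}.
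$$
Then $2T_\Om(f_1,f_2)(x)$ is the average of $H_\theta(f_1,f_2)(x)$ over $\Gamma_x$.

Fix $N$. The supports of the $\phi_\nu$ are separated, so for large $L$ and $\theta\in\Gamma_x$,
$$
H_\theta(f_1,f_2)(x)=\sum_\nu\textup{p.v.}\int\phi_\nu(x-t)\phi_\nu(x-t-\ep t)e^{-iL^{2\nu}\ep t}\,\frac{dt}t .
$$
If $\nu>k$, then $t$ stays away from zero and the frequency $L^{2\nu}\ep$ is at least $L$. These terms tend to zero as $L\to\infty$. If $\nu\le k$, the frequency is at most $2/L$. Hence, uniformly in $x$ and $\theta\in\Gamma_x$,
$$
\lim_{L\to\infty}H_\theta(f_1,f_2)(x)=\sum_{\nu\le k}\textup{p.v.}\int\frac{\phi_\nu(z)^2}{x-z}\,dz\ge c\sum_{\nu<k}\frac1{k-\nu+1}-C .
$$
For a suitable $L=L(N)$ we conclude that $|T_\Om(f_1,f_2)|\ge c\log N-C$ on $[1/2,1)$. We translate the $N$th example to $[N,N+1)$ and set $\Om=0$ elsewhere. This gives a single odd $\Om\in\mathcal K_1$ for which no estimate holds.
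\end{proof}

We close with two questions that remain open.
\begin{itemize}
\item[(a)] Does Theorem \ref{Main} hold when $n\ge3$ and $1<q<1+1/n$? By the proof above, it is enough to establish $(N_{q'})$.
\item[(b)] The directions used for Theorem \ref{Fail} approach the diagonal. Is $\sup_{\theta\in\Gamma}|H_\theta|$ bounded when $\Gamma\subset\Sp^1$ is a closed arc on which $\theta_1\theta_2(\theta_1-\theta_2)\ne0$?
\end{itemize}

\end{document}
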